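\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Transversal Homoclinic Orbits to Lyapunov Orbits in the Jupiter--Sun Problem: A Proof without Computer Assistance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Lyapunov orbits between Jupiter and the Sun in the planar restricted circular three body problem, at energies near that of comet Oterma. Capi\'nski proved, using validated numerical integration, that they form a normally hyperbolic manifold and that the stable and unstable manifolds of each of them intersect transversally. We prove this theorem by differential inequalities for one explicit quartic polynomial. No orbit or invariant manifold is computed.
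\end{abstract}

\section{Introduction}

In the planar restricted circular three body problem (PRC3BP), the passage of a comet between Jupiter and the Sun is governed by the invariant manifolds of the Lyapunov orbits \cite{Con1,KLMR}. In this paper we show by hand that these manifolds intersect transversally, for the mass of Jupiter and the energy of comet Oterma.

Llibre, Mart\'inez and Sim\'o \cite{LMS} studied such intersections for small masses and energies near the critical one. Liu and Salom\~ao \cite{LS} recently obtained homoclinic orbits for sufficiently small masses, and transversal ones provided that two branches of the manifolds do not coincide. For the physical parameters, all proofs known to us are computer assisted. Wilczak and Zgliczy\'nski \cite{WZ} established connecting orbits and symbolic dynamics. Capi\'nski \cite{Cap} proved transversality; see also \cite{CW}. His proof encloses the Lyapunov orbits by the interval Newton method, encloses their unstable fibers by a parameterization method and cone conditions, and carries the fibers and their tangents around the Sun with a validated integrator.

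We reprove his theorem without these tools. A saddle-shaped reduced Hamiltonian shows that only one orbit stays in the neck between the primaries, and that it is hyperbolic. We then look for a homoclinic orbit on the side of Jupiter, where the excursion is short. Reversibility and analyticity reduce transversality to two facts which involve no derivatives of the flow: one segment of initial conditions passes through the neck, and one arc turns back.

Several ingredients are classical. Isolating blocks in the neck are due to Conley \cite{Con1}, and were used far from the critical energy by Moeckel \cite{Moe}. Increasing quadratic forms are a standard test of hyperbolicity \cite{Lew}. Reversibility is used to find homoclinic orbits in \cite{LMS,Cap}. The passage from an analytic crossing to a transversal one goes back to Conley \cite{Con2} and Churchill and Rod \cite{CR}; see also \cite{BW}. Elliptic coordinates \cite{Sz}, with momenta similar to ours, are used in \cite{LS}.

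Section \ref{sec:prelim} sets up the coordinates, and Section \ref{sec:neck} describes the neck. The theorem is stated in Section \ref{sec:outline}. Hyperbolicity is proved in Section \ref{sec:hyp}. Section \ref{sec:cross} contains a general lemma on crossings, which is applied in Section \ref{sec:int}. Section \ref{sec:closing} has closing remarks, and the appendix verifies the saddle property.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Planar Restricted Circular Three Body Problem}

Let $\mu=0.0009537$. The Hamiltonian is
\[
H=\frac{(p_x+y)^2+(p_y-x)^2}{2}-\Omega,\qquad
\Omega=\frac{x^2+y^2}{2}+\frac{1-\mu}{r_1}+\frac{\mu}{r_2},
\]
where $r_1,r_2$ are the distances to the Sun at $(\mu,0)$ and to Jupiter at $(\mu-1,0)$. As in \cite{Cap}, $L_2$ is the equilibrium between the primaries. The \emph{Lyapunov orbits} are the members of the continuous family of periodic orbits which grows out of $L_2$ as the energy increases. Unless stated otherwise we work on a level $H=h$ with
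\begin{equation}\label{eq:h}
|h+1.515|\le10^{-6}.
\end{equation}

\subsection{Elliptic Coordinates}

Let $\rho=(\mu/3)^{1/3}\approx0.068249$ and $c=(-2h-3+4\mu-\mu^2)/\rho^2$, so that $|c-7.2594|<0.0005$. Define $u,v$ by
\[
x+1-\mu+iy=\sin^2\big(\sqrt\rho\,(u+iv)\big).
\]
The points $\pm(u,v)$ represent the same position, and Jupiter is at the origin. Put
\begin{gather*}
a=\rho^{-1}\sin^2(\sqrt\rho\,u),\qquad b=\rho^{-1}\sinh^2(\sqrt\rho\,v),\qquad M=\frac{da}{du},\qquad N=\frac{db}{dv},\\
m=M^2=4a(1-\rho a),\qquad n=N^2=4b(1+\rho b),\qquad B=m+n,\qquad R=a+b.
\end{gather*}
Thus $a\approx u^2$ and $b\approx v^2$. We have $r_2=\rho R$, $r_1=1-\rho(a-b)$ and $B=4Rr_1$. A prime denotes $d/ds$, where $dt=\frac12B\,ds$, and we write $w=u'$, $q=v'$. The usual conformal change of variables \cite{Sz} gives
\begin{equation}\label{eq:ode}
w'=U_u+Bq,\qquad q'=U_v-Bw,\qquad w^2+q^2=2U,
\end{equation}
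where
\begin{equation}\label{eq:U}
2U=2\rho^{-3}r_1r_2(\Omega+h)=r_1(6-cR+\mu R^3)+(1-\mu)(2+r_1)R(a-b)^2 .
\end{equation}
This is a quartic polynomial in $a,b$. We split it as $2U=f(a)-V(a,b)$, with $V=b\,k(a,b)$. With rounded coefficients,
\begin{align*}
f&=6-7.6689a+0.49545a^2+2.99809a^3-0.06825a^4,\\
k&=k_0(a)+(0.49545+2.99428a)b-(2.99809-0.13624a)b^2-0.06825b^3,\\
k_0&=6.8499+2.99428a^2-0.13624a^3 .
\end{align*}

\subsection{Moser's Normal Form}

\begin{theorem}[\cite{Mos}]\label{th:moser}
Near a hyperbolic fixed point, a real analytic area preserving map of the plane is analytically conjugate to $(\xi_1,\xi_2)\mapsto(\xi_1\lambda(\xi_1\xi_2),\,\xi_2/\lambda(\xi_1\xi_2))$, where $\lambda$ is analytic and $\lambda(0)$ is the unstable multiplier.
\end{theorem}

\subsection{Notations}

We write $x_+=\max(x,0)$ and
\[
D=\int_0^um\,du,\qquad G=\int_0^vn\,dv,\qquad p=q+D,\qquad P=w-G,\qquad e=q^2+V=f-w^2 .
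\]
While $w>0$ we can use $u$ as time, and \eqref{eq:ode} gives
\begin{equation}\label{eq:e}
\frac{de}{du}=-2Bq+MV_a,\qquad \frac{dp}{du}=g:=\frac{U_v}{w}-n .
\end{equation}

Numerical inequalities quoted without comment concern only the explicit functions above, on the stated ranges. Their constants are rounded in the safe direction. They can be checked with a pocket calculator and the following table.
\begin{center}\small
\begin{tabular}{c|rrrrrrrrrr}
$a$&0.16&0.23&0.30&0.44&0.53&0.80&0.90&1.00&1.09&1.28\\\hline
$u$&0.4007&0.4808&0.5496&0.6667&0.7325&0.903&0.959&1.012&1.057&1.149\\
$m$&0.633&0.906&1.175&1.707&2.043&3.025&3.379&3.727&4.036&4.673\\
$D$&0.085&0.146&0.218&0.386&0.509&0.938&1.117&1.306&1.483&1.879\\
$f$&4.798&4.299&3.824&2.974&2.516&1.689&1.640&1.756&2.016&3.100\\
$f_a$&$-7.281$&$-6.969$&$-6.570$&$-5.515$&$-4.658$&$-1.260$&0.309&2.043&3.744&7.763\\
$k_0$&6.926&7.007&7.116&7.418&7.671&8.696&9.176&9.708&10.231&11.470
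\end{tabular}
\end{center}
For $0\le a\le1.28$ we have
\begin{equation}\label{eq:min}
f>1.636,\qquad \sqrt f+D>2.09,\qquad \sqrt f-D>-0.12 .
\end{equation}
The three minima are attained near $a=0.881$, $0.54$ and $1.265$.

\section{Existence of Orbits in the Neck}\label{sec:neck}

The \emph{neck} is the part of the energy level where $0<\sqrt\rho\,u<\pi/2$, $0.53\le a\le1.28$ and $b\le0.32$. For these $a$ we have $U<0$ at $b=0.32$, so an orbit can leave the neck only through its ends $a=0.53$ and $a=1.28$.

\begin{lemma}\label{lem:basic}
Let $u>0$, $a\le1.28$ and $b\le0.32$.
\begin{enumerate}
\item[(i)] If $a\ge0.32$ and $\sqrt e\le0.64aM$, then $B|q|+\frac12MV_a\le m\sqrt e$.
\item[(ii)] If $a\ge0.53$ and $\sqrt e\le1.12M$, then $B|q|-\frac12MV_a\le m\sqrt e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $k\ge k_0(1+\rho b)$, so $n\le4V/k_0$. Also $\sqrt e-|q|\ge V/(2\sqrt e)$. With $\sigma=\sqrt e/M$, it is therefore enough that $8\sigma^2/k_0\pm\sigma k_a/k\le1$. In case (i), $k_a\le0.64k$, and the worst value $a=1.28$ gives $0.469+0.525<1$. In case (ii), $k_a\ge k/3$, which gives at most $1.31-0.37<1$.
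\end{proof}

\begin{lemma}\label{lem:neck}
\begin{enumerate}
\item[(i)] If $w=0$ at an end of the neck, then $w'$ points strictly outwards.
\item[(ii)] Some orbit stays in the neck for all time. The Lyapunov orbit of energy $h$ does so.
\item[(iii)] Suppose that $u,w>0$, $b\le0.32$ and
\begin{equation}\label{eq:exit}
0.32\le a\le1.28,\qquad\sqrt e\le D-0.12 .
\end{equation}
Then $w$ stays positive until the orbit crosses $a=1.28$.
\item[(iv)] Every orbit which stays in the neck for all time satisfies $|P|\le0.88$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $w=0$, then $e=f$ and $w'=\frac12Mf_a+Bq-\frac12MV_a$. Lemma \ref{lem:basic} gives $w'\le M(\frac12f_a+M\sqrt f)<0$ at $a=0.53$, and $w'\ge M(\frac12f_a-M\sqrt f)>0$ at $a=1.28$.

(ii) By (i), leaving through a given end is an open condition. The endpoints of the segment $v=w=0$, $q=\sqrt f$, $0.53\le a\le1.28$ leave through different ends. So some point of the segment never leaves, and its $\omega$-limit set is an invariant subset of the neck.

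Statement (i) persists at all lower energies, that is, for larger $c$. At the left end, $U$ and $U_u$ decrease as $c$ grows. At the right end, Lemma \ref{lem:basic}(i) persists and $\frac12f_a-M\sqrt f$ increases. The Lyapunov family starts at $a\approx0.977$, $b=0$, and by (i) it cannot touch an end.

(iii) We have $D-0.12\le0.64aM$. By \eqref{eq:e} and Lemma \ref{lem:basic}(i), $\sqrt e-D$ does not increase while \eqref{eq:exit} holds. By \eqref{eq:min}, $w^2=f-e$ stays away from zero.

(iv) Such an orbit satisfies $\sqrt e\ge\max(D-0.12,\,2.09-D)$. For $w=0$ this is \eqref{eq:min}. For $w>0$ the first bound follows from (iii). The second follows by the same argument in backward time, using Lemma \ref{lem:basic}(ii). The case $w<0$ follows by reversibility.

Hence $|w|\le0.82$, and $|w|\le0.61$ unless $0.8\le a\le1$. Moreover $|G|\le1.343b^{3/2}\le0.25$. For $0.8\le a\le1$ we have $b\le(1.757-w^2)/8.69$, which gives $|w|+|G|\le0.88$.
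\end{proof}

\section{Outline of Results for Intersections of Invariant Manifolds}\label{sec:outline}

\begin{theorem}\label{th:main}
For each $h$ satisfying \eqref{eq:h}, exactly one orbit $L_h$ stays in the neck for all time, namely the Lyapunov orbit. The union of the $L_h$ over any closed interval of such energies is a normally hyperbolic invariant manifold with boundary. Each $L_h$ has two dimensional stable and unstable manifolds. They intersect along a collision-free orbit, transversally within the level $H=h$.
\end{theorem}

This contains \cite[Theorem 4.1]{Cap} (numbered as in the arXiv version), which makes these assertions for the Lyapunov orbits through the points $(x,0,0,\kappa(x))$, $|x-x^0|\le10^{-9}$. Those points are specified to lie within $10^{-7}$ of
\[
(-0.95100553,\ 0,\ 0,\ -0.83680418),
\]
and substitution in $H$ shows that their energies satisfy \eqref{eq:h}. This description of the orbits in question is all that we take from \cite{Cap}.

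\section{Hyperbolicity of Lyapunov Orbits and Foliation by Energy}\label{sec:hyp}

System \eqref{eq:ode} is the flow on the zero level of
\[
\mathcal H=\tfrac12(P+G)^2+\tfrac12(p-D)^2-U,
\]
with conjugate pairs $(u,P)$ and $(v,p)$. Introduce action and angle by
\[
v=\sqrt{2J}\sin\vartheta,\qquad p-1.14=\sqrt{2J}\cos\vartheta .
\]
Let $\Pi$ be the rectangle $0.53\le a\le1.28$, $|P|\le0.88$ in the $(u,P)$ plane.

\begin{lemma}\label{lem:saddle}
Over $\Pi$ the neck is an analytic graph $J=J(u,P,\vartheta)$. On this graph $\vartheta'>0$ and $J_{PP}<0<J_{uu}$.
\end{lemma}

The proof is a direct differentiation, given in the appendix.

\begin{proposition}\label{prop:hyp}
Exactly one orbit $L_h$ stays in the neck for all time. It is periodic and hyperbolic, with positive multipliers.
\end{proposition}

\begin{proof}
With $\vartheta$ as time, the equations over $\Pi$ are $\dot u=-J_P$, $\dot P=J_u$. Let $(\Delta u,\Delta P)$ be the difference of two solutions in $\Pi$. Average the Hessian of $J$ over the segment between them. The mixed terms cancel, so for some $\gamma>0$
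\begin{equation}\label{eq:cone}
\frac{d}{d\vartheta}(\Delta u\,\Delta P)=\overline{J_{uu}}\,\Delta u^2-\overline{J_{PP}}\,\Delta P^2\ge\gamma(\Delta u^2+\Delta P^2).
\end{equation}
By Lemma \ref{lem:neck}(iv), this applies for all $\vartheta$ to any two orbits which stay in the neck. The product $\Delta u\,\Delta P$ is then bounded and monotone, so the difference is square integrable. Hence the product tends to zero at both ends, and vanishes identically. By \eqref{eq:cone} the two solutions coincide.

The solution provided by Lemma \ref{lem:neck}(ii) is thus unique. It equals its translate by $2\pi$, so it is periodic.

Inequality \eqref{eq:cone} also holds for the variational equation. The monodromy matrix therefore maps each nonzero vector of the closed first quadrant into the open first quadrant. It has positive entries and determinant one, so its eigenvalues are $\lambda>1$ and $1/\lambda$.
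\end{proof}

By hyperbolicity and uniqueness, $L_h$ depends analytically on $h$, and the orbits form a cylinder foliated by energy. Vectors tangent to the cylinder grow at most linearly, while the two normal directions contract and expand exponentially. This proves Theorem \ref{th:main} except for its last sentence. Note also that every forward orbit which remains in the neck converges to $L_h$.

\section{Crossings of Analytic Curves}\label{sec:cross}

This section is independent of the PRC3BP. We say that an arc \emph{crosses} a curve at an isolated common point if it passes from one side of the curve to the other. Tangency is allowed. The following lemma is classical \cite{Con2,CR}, and we include its short proof.

\begin{lemma}\label{lem:cross}
Let $F$ be the normal form of Theorem \ref{th:moser} on a small square, with $\lambda(0)>1$. Let analytic arcs $\alpha$ and $\beta$ cross the stable and the unstable axis, respectively, away from the origin. Then for large $j$ the arc $F^j(\alpha)$ meets $\beta$ transversally at a point $F^j(z_j)$ off the axes. The points $z_j$ and $F^j(z_j)$ tend to the two crossing points.
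\end{lemma}

\begin{proof}
After changes of sign, both arcs have a half in the open first quadrant. Parameterize these halves by the invariant $\sigma=\xi_1\xi_2$. Then $\xi_2=A(\sigma)$ on $\alpha$ and $\xi_1=C(\sigma)$ on $\beta$. Here $A$ and $C$ are analytic in a fractional power of $\sigma$ and positive at $0$. Intersections correspond to zeros of
\[
\psi_j(\sigma)=\log\sigma+j\log\lambda(\sigma)-\log A(\sigma)-\log C(\sigma).
\]
For large $j$ this function changes sign on $(0,\lambda(0)^{-j/2})$. On that interval $d\psi_j/d\sigma=(1+o(1))/\sigma$, so the zero is simple.
\end{proof}

\section{Bounds for Orbits near Jupiter and Intersections of Manifolds}\label{sec:int}

Consider the section $\Sigma=\{u=0,\ w>0\}$, with coordinates $(v,q)$. The reversing symmetry of the PRC3BP can be written as $S(u,v,w,q)=(-u,v,w,-q)$. It acts on $\Sigma$ by $(v,q)\mapsto(v,-q)$. By uniqueness it preserves $L_h$, so it interchanges $W^s(L_h)$ and $W^u(L_h)$.

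Let $b_0\approx0.16058$ be the value of $b$ at $v=\pm0.4$, and put
\[
V_0(a)=V(a,b_0)\approx1.1003+0.0778a+0.4808a^2-0.0219a^3,\qquad e_*=V_0(0)+0.81 .
\]
We work in the $S$-symmetric topological disc
\[
\mathcal D=\{(v,q)\in\Sigma:\ -0.4\le v\le0.6,\ e\le e_*\}.
\]
Its boundary consists of the segment $v=-0.4$, $|q|\le0.9$ and an arc of the oval $e=e_*$. On this arc $v<0.531$.

\subsection{Three Types of Orbits}

\begin{lemma}\label{lem:start}
An orbit starting in $\mathcal D$ reaches $a=0.23$. Until then $w>0$, $b\le0.66$ and $\sqrt e\le1.383+1.37u$. After that, $w'$ is bounded above by a negative constant as long as $0.23\le a\le0.53$.
\end{lemma}

\begin{proof}
For $a\le0.23$ and $b\le0.66$ we have $n\le0.715V$ and $k_a\le0.53k$. Since $V|q|=(e-q^2)|q|\le0.385e^{3/2}$, formula \eqref{eq:e} gives
\[
d\sqrt e/du\le4u^2+0.276e+0.53u\sqrt e .
\]
Insert the claimed bound on the right and integrate from $\sqrt{e_*}<1.3823$. The result is convex in $u$, and at $u=0.481$ it is less than $2.04$. So it stays below $1.383+1.37u$. This bound in turn implies $e<f$ and $e<V(a,0.66)$, which closes the argument.

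Now let $0.23\le a\le0.53$. Since $U<0$ at $b=0.68$, we have $b<0.68$. Also $-\frac12Mf_a\ge3.315$. If $V\ge\nu n$, then
\[
Bq\le B\sqrt{f+\nu m-\nu B}\le\frac{2(f+\nu m)^{3/2}}{3\sqrt3\,\nu}.
\]
For $b\le0.3$ we can take $\nu=1.73$, which gives $Bq\le3.312$. For $b\ge0.3$ we can take $\nu=1.5$, which gives $Bq\le3.46$, while $\frac12MV_a\ge0.3$. In both cases $w'=\frac12Mf_a-\frac12MV_a+Bq\le-0.003$.
\end{proof}

An orbit from $\mathcal D$ thus either turns around, with $w'<0$, at some $a\le0.53$, or enters the neck with $w>0$. We say that its initial point
\begin{itemize}
\item \emph{passes}, if the orbit enters the neck in this way and leaves it through $a=1.28$;
\item is \emph{captured}, if the orbit enters the neck in this way and never leaves it;
\item \emph{returns}, in all other cases.
\end{itemize}
By Lemmas \ref{lem:neck}(i) and \ref{lem:start}, passing and returning are open conditions. Captured points belong to $W^s(L_h)$.

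\subsection{A Segment which Passes}

\begin{lemma}\label{lem:pass}
The points $v=-0.4$, $0\le q\le0.9$ of $\partial\mathcal D$ pass.
\end{lemma}

\begin{proof}
We show that $w$ stays positive until \eqref{eq:exit} holds, and that this happens by $a=1.09$. At $a=1.09$ it is enough to have $e\le1.85$.

Put $\varepsilon=e-V_0$. Since $f-V_0>0.085$, we have $w^2>0.085-\varepsilon$. For $|v|\le0.4$ we have $\varepsilon\le q^2$, and \eqref{eq:e} gives
\begin{equation}\label{eq:eps}
d\varepsilon\le-2Bq\,du=-2Bw\,dv .
\end{equation}
Hence, as long as $q\ge0$ and $|v|\le0.4$,
\begin{equation}\label{eq:eps2}
\varepsilon\le(0.9-D)_+^2 .
\end{equation}
For $a\le1.09$, inequality \eqref{eq:eps2} implies $w>0$ and
\begin{equation}\label{eq:cons}
e\le1.92,\qquad w\ge1.43\ \text{ if }u\le0.572,\qquad mw\ge1.4\ \text{ if }u\ge0.572,\ a\le0.8 .
\end{equation}
At $a=1.09$ it implies $e<1.85$.

\medskip\noindent\emph{Step 1. While $v\le0$ and $0<a\le0.44$, we have $q>0$.}
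For $-0.4\le v\le0$ we have $U_v\ge6.82|v|$, so $g\ge0$ and $p$ increases. Suppose that $q$ first vanishes at $u_1\le0.6667$, and let $D_1=D(u_1)\le0.386$. Before that, $q\le D_1-D$. Hence $e\le1.38$ and $w^2\ge4.62-7.67u^2$. Now $D\ge D_1(u/u_1)^3$, and Chebyshev's integral inequality gives
\[
v+0.4\le\frac34D_1\int_0^{0.6667}\frac{du}{\sqrt{4.62-7.67u^2}}<0.11 .
\]
So $0.29\le|v|\le0.4$, and
\[
g\ge6.82|v|(f-0.576)^{-1/2}-n\ge0.51+0.6a .
\]
For the last step, note that the middle expression is concave in $|v|$ and convex in $a$. Thus $dq/du=g-m\ge0.51-3.4u^2$. This gives $q(u_1)>0$, a contradiction.

\medskip\noindent\emph{Step 2. After the first zero of $q$, and while $v\le0$ and $a\le1.09$, we have $e<0.167k_1$, where $k_1=k(a,0.17)$.}
This bound implies $b<0.17$, $e<f$, $\varepsilon<0.08$ and $e<1.85$. It holds at the first zero of $q$. Since $k_a/k$ increases with $b$, formula \eqref{eq:e} gives
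\[
\frac{d}{du}\frac e{k_1}\le-\frac{2Bq}{k_1}.
\]
Suppose that the bound fails at some first moment. Go back to the moment $s_1$ at which $v$ attained its maximum so far. There $q=0$ and $a\ge0.44$. Also $n(s_1)=\tau\,n|_{v=0.4}$ for some $\tau\in[0,1]$, so $e/k_1\le0.1624\tau$ at $s_1$.

We have $U_v\ge\frac12|N|k$ and $|N|w=|N|\sqrt{f-e}\le1.006f/\sqrt k$. Therefore, from $s_1$ on,
\[
g\ge0.649\,\tau\Big(\frac{k_0^{3/2}}{2.012f}-1\Big)\ge
\begin{cases}\tau(m-0.17),&0.44\le a\le0.53,\\ \tau m,&0.53\le a\le1.09.\end{cases}
\]
With $\Delta=D-0.385$, integration gives $-q\le(1-\tau)\Delta+0.012\tau$. Moreover
\[
\frac B{mk_1}\le\frac{m+0.688}{mk_1}\le0.184-0.068\Delta .
\]
Integrating over $0\le\Delta\le1.099$, we obtain
\[
e/k_1\le0.1624\tau+0.163(1-\tau)+0.004\tau<0.167,
\]
a contradiction.

This proves the lemma for orbits which keep $v<0$ up to $a=1.09$.

\medskip\noindent\emph{Step 3. If $v$ reaches $0$, then at the first such moment $u\ge0.574$, $\varepsilon\le0.125$, and \eqref{eq:eps2} holds.}
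Suppose first that $q\ge0$ so far. By \eqref{eq:cons},
\[
\frac{dv}{du}\le\Big(\frac{1.92-6.84v^2}{4.08-7.67u^2}\Big)^{1/2}.
\]
The solution of the corresponding separable equation is convex until it reaches $v=0$, which happens at some $u>0.574$. So $Y=v+0.4$ satisfies $Y\le0.7u$. For $a\le0.8$, \eqref{eq:cons} now gives
\[
Bw\ge\min\{1.4,\ 5.5((0.4-Y)^2+2Y^2)\}.
\]
The integral of the right side over $0\le Y\le0.4$ exceeds $0.343$, so \eqref{eq:eps} gives $\varepsilon\le0.125$. If $a$ has exceeded $0.8$, then $\varepsilon\le0$ by \eqref{eq:eps2}.

Suppose instead that $q$ has been negative. At the zero of $q$ where its final rise began, $a\ge0.44$ and $U_v\ge Bw$. This forces $|v|>0.2$, since otherwise $U_v<2.2<mw$. On the way from $v=-0.2$ to $v=0$, \eqref{eq:eps} gives
\[
\frac d{dv}\sqrt{0.085-\varepsilon}\ge B\ge1.7 .
\]
Hence $\varepsilon<0$ at $v=0$.

\medskip\noindent\emph{Step 4. The part $v\ge0$.}
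Follow the orbit from $v=0$ until $q=0$ or $a=1.09$. We claim that it stays below the line $v=0.8(u-0.57)$. While it does, $v<0.4$ and \eqref{eq:eps2} holds.

For $a\le0.8$, \eqref{eq:eps} and \eqref{eq:cons} give $\varepsilon\le0.125-2.8v$. For $a\ge0.8$ we have $\varepsilon\le0$ and $d\varepsilon/dv\le-6\sqrt{0.085-\varepsilon}$. This rate of decrease is below $2.8$ only while $\varepsilon>-0.14$, at a total cost of less than $0.04$. So there $\varepsilon\le0.165-2.8v$.

On the line,
\[
0.39f-V_0\ge0.25-4.25v,\qquad V\ge7.15v^2 .
\]
If moreover $a\ge0.8$, then $v\ge0.266$ and $V\ge8.69v^2$. It follows that $e<0.39f+0.61V$ on the line, because
\[
0.125-1.45v+4.36v^2>0\ \text{ for all }v,\qquad 0.085-1.45v+5.3v^2>0\ \text{ for }v\ge0.266 .
\]
This inequality for $e$ gives $q<0.8w$, so the orbit cannot reach the line.

Between $v=0$ and the line we have $\sqrt V<D-0.12$. The smallest gap is about $0.015$, near $u=0.83$. Thus \eqref{eq:exit} holds when $q$ vanishes. If $a=1.09$ comes first, it holds by \eqref{eq:eps2}.
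\end{proof}

\subsection{An Arc which Returns}

\begin{lemma}\label{lem:return}
The points $e=e_*$, $q\le0$ of $\partial\mathcal D$ return.
\end{lemma}

\begin{proof}
Suppose that $w>0$ until $a=0.53$. Write $Q=-q$, $\eta=-v$ and
\[
\Phi=(1.7-w)^2+(1.25-q)^2 .
\]

\medskip\noindent\emph{Step 1. Until $a=0.3$ or $\eta=0.58$, we have $e\ge e_*+2.7D$.}
While this inequality holds, we have the following bounds.
\begin{itemize}
\item For $v\ge0.4$, $Q\ge1.99u$. Indeed, $dQ/du=B+|U_v|/w\ge0.649+2.73/2.03$.
\item For $|v|\le0.4$, $Q^2=e-V\ge1.91-6.88b$. By concavity, $Q\ge1.38-3.02b$.
\item For $\eta\ge0.4$, $Q^2\ge0.8-3(\eta-0.4)$. Indeed, if equality holds, then
\[
\tfrac12\,dQ^2/d\eta=B\sqrt{f-V-Q^2}-U_v>-1.5 .
\]
The middle expression is concave in $a$. It exceeds $-1.42$ at $a=0$ and $-1.46$ at $a=0.3$.
\end{itemize}
In each of the three ranges these bounds give $de/du=2BQ+MV_a>2.7m$ for $u>0$. So the inequality persists.

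\medskip\noindent\emph{Step 2. At $a=0.3$ we have}
\begin{equation}\label{eq:trap}
\Phi\ge3.02,\qquad w\le1.152,\qquad q<1.25,\qquad e\ge2.4 .
\end{equation}
If $\eta$ has not reached $0.58$, then Step 1 gives $e\ge2.498$ and $Q\ge0.5$, and \eqref{eq:trap} follows.

Otherwise we use the scaled angular momentum about Jupiter,
\[
\ell=\frac{Mq-Nw}{2r_1}+R^2,\qquad
\ell'=-(1-\mu)\frac{1+r_1+r_1^2}{r_1^2}\,RMN(a-b).
\]
The second formula is the tidal torque of the Sun. It shows that $\ell$ does not increase in the region $\eta\ge0.4$, $b\ge a$. The orbit is in this region when $\eta$ reaches $0.58$, where $b\approx0.339$. Consider its last entry into the region, possibly at the start. If it entered through $a=b$, then $Q\ge w$ and $\ell\le R^2<0.5$. If it entered through $\eta=0.4$, then $Q\ge0$, $a\le b_0$ and
\[
\ell\le0.40292\sqrt{f-e_*}/r_1+(a+b_0)^2\le0.832 .
\]
So $\ell\le0.832$ for as long as $\eta\ge0.58$ and $a\le0.3$.

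The orbit cannot come back to $\eta=0.58$ before $a=0.3$. To do so, it would first need a zero of $q$. At such a zero with $a\le0.16$, Lemma \ref{lem:start} gives $2.26\le V=e\le3.74$, whence
\[
\ell\ge0.978\sqrt{V(f-V)/7}+R^2>0.84 .
\]
So it would come back with $0.16\le a\le0.3$ and $q\ge0$. But then $\ell\ge M\sqrt{2U}/(2r_1)+R^2>0.86$.

Thus $\eta\ge0.58$ at $a=0.3$. There $e\ge V>2.45$, and the speed $\sigma=\sqrt{2U}$ is at most $1.17$. The bound $\ell\le0.832$ gives
\[
2.5Q\ge2.716w-4.691(0.832-R^2),
\]
and \eqref{eq:U} gives $R\ge(6-\sigma^2)/7.26$. Hence
\[
\Phi=4.4525+\sigma^2-3.4w+2.5Q\ge3.753-0.684\sigma-0.068\sigma^2+0.089\sigma^4\ge3.02 .
\]
Together with $\sigma\le1.17$, this forces $w\le1.152$.

\medskip\noindent\emph{Step 3. The orbit stops before $a=0.53$.}
For $0.3\le a\le0.53$, the condition $U\ge0$ keeps $R\le0.85$. On this set
\begin{equation}\label{eq:forces}
U_v\le1.7B,\qquad -U_u\ge1.25B,\qquad -U_u\ge3.32+0.3V .
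\end{equation}
The first inequality follows from $V_b\le6.8M$ and $B\ge2M|N|$. The second is tightest on $R=0.85$. The third is tightest at $a=0.53$, $b\approx0.05$ and at $a=0.3$, $b\approx0.34$. By \eqref{eq:ode},
\[
\Phi'=2(w-1.7)(U_u+1.25B)+2(q-1.25)(U_v-1.7B)\ge0\qquad\text{while }q\le1.25 .
\]
Here we used $0<w\le1.152$, which holds by Lemma \ref{lem:start}. Since $3.02>1.7^2$, the value $q=1.25$ is never reached. So $\Phi\ge3.02$ throughout, which gives $q\le0.89(1-2w)_+$.

While $w\ge0.5$ we therefore have $q\le0$, and $e$ increases. For $w\le0.5$ we have $e\ge f-0.25$. In both cases $V\ge2.265-q^2$. The last two inequalities of \eqref{eq:forces} now give $-w'=-U_u-Bq\ge3.99-3.3q_+$. So $u$ grows by at most
\[
\int_0^{1.152}\frac{w\,dw}{3.99-2.94(1-2w)_+}<0.18 .
\]
But going from $a=0.3$ to $a=0.53$ requires $u$ to grow by more than $0.182$. This is a contradiction.
\end{proof}

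\subsection{Proof of Theorem \ref{th:main}}

Let $\Gamma\subset\mathcal D$ be the compact set of captured points. Near each of its points, $\Gamma$ is the trace on $\mathcal D$ of an analytic arc of $W^s(L_h)\cap\Sigma$. Indeed, by compactness and Proposition \ref{prop:hyp}, after a uniform time all captured orbits stay in a prescribed neighborhood of $L_h$. They then lie on its local stable manifold. Conversely, nearby orbits on that manifold stay in the neck, by Lemma \ref{lem:neck}(i).

Lemmas \ref{lem:pass} and \ref{lem:return} show that
\begin{equation}\label{eq:boundary}
\text{no point $z\in\partial\mathcal D$ has both $z\in\Gamma$ and $Sz\in\Gamma$.}
\end{equation}

Let $T=\mathcal D\cap\{q=0\}$. Its left endpoint passes and its right endpoint returns. By analyticity, $\Gamma\cap T$ is finite. Call a point of $\Gamma\cap T$ a \emph{switch} if the nearby points of $T$ pass on one side of it and return on the other. The number of switches is odd, and $\Gamma$ crosses $T$ at each of them.

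We claim that at some switch $z_*$ the germs of $\Gamma$ and $S\Gamma$ differ. Suppose not. By analytic continuation, the curve of $\Gamma$ through each switch is then contained in $S\Gamma$. By \eqref{eq:boundary} it cannot reach $\partial\mathcal D$, so it is a Jordan curve in the interior of $\mathcal D$. Points just on one side of this curve pass, and points just on the other side return. Hence every crossing of the curve with $T$ is a switch. But $T$ crosses a Jordan curve in the interior of $\mathcal D$ an even number of times. The number of switches would be even, which proves the claim.

The arcs $\Gamma\subset W^s(L_h)$ and $S\Gamma\subset W^u(L_h)$ cross at $z_*$. If $\Gamma$ is a graph $v=\varphi(q)$ there, then $\varphi(q)-\varphi(-q)$ is odd, analytic and not identically zero. Otherwise $\Gamma$ is a graph $q=\varphi(v)$, where $\varphi$ changes sign, and $S\Gamma$ is the graph of $-\varphi$.

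Carry $S\Gamma$ forward, and $\Gamma$ backward, along the homoclinic orbit of $z_*$ to a small section of $L_h$. Lemma \ref{lem:cross} gives a homoclinic orbit along which $W^s(L_h)$ and $W^u(L_h)$ are transversal in the energy level.

It remains to exclude collisions. The new orbit follows that of $z_*$ twice, and otherwise stays near $L_h$. It meets $u=0$ only twice, at points of $\Gamma\cup S\Gamma$ which are close to $z_*$ and different from it. A collision would require $v=0$ at one of them. The germ of $\Gamma$ at $z_*$ is not contained in the symmetric line $v=0$, so by analyticity this does not happen. \qed

\section{Closing Remarks}\label{sec:closing}

The energy interval \eqref{eq:h} is more than a thousand times longer than the one in \cite{Cap}. Our homoclinic orbit passes around Jupiter, while the one in \cite{Cap} passes around the Sun. The theorem does not prescribe which intersection is transversal. We do not recover the numerical bounds on the position and angle of intersection which accompany it in \cite{Cap}. Nor do we reprove that paper's separate numerical enclosure of a long family of Lyapunov orbits.

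The numerical constants above were obtained by hand and have not been checked by machine.

\section{Appendix}

\subsection{Verification of the Saddle Property}

\begin{proof}[Proof of Lemma \ref{lem:saddle}]
Put $d=D-1.14$. Consider a zero of $\mathcal H$ with $(u,P)\in\Pi$ and $b\le0.32$.

\medskip\noindent\emph{Formulas.}
Let
\begin{gather*}
t=wnv,\qquad t_1=w(n_vv^2-nv),\qquad\theta=vU_v-v^2U_{vv},\\
W=q^2+dq-vU_v+t,\qquad\Theta=(q+d)d+(nv)^2+t_1+\theta .
\end{gather*}
The first and second derivatives of $\mathcal H$ along the radial vector $(\delta v,\delta p)=(v,q+d)$ are $W$ and $W+\Theta$. In particular $\vartheta'=W/(2J)$. Where $W>0$, implicit differentiation gives
\begin{align*}
-\frac{W^3}{2J}J_{PP}&=(W-t)^2+w^2\big((q+d)d+t_1+\theta\big),\\
\frac W{2J}J_{uu}&=U_{uu}+m_uq-m^2+2\big(m(q+d)+vU_{uv}\big)j-\Theta j^2,\qquad j=\frac{mq+U_u}W .
\end{align*}
Substituting $mq=Wj-U_u$ turns the second right side into $A-2Zj+Ej^2$, where
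\[
A=mU_{aa}-\tfrac12m_aU_a-m^2,\qquad Z=U_u-vU_{uv}-md-\frac{m_a}{2M}W,\qquad E=2W-\Theta .
\]

\medskip\noindent\emph{Bounds.}
Since $b\le e/7.67$, we have $|w|\le0.88+0.0633e^{3/2}$. As $e+w^2=f\in[1.636,3.101]$, it follows that $e\ge0.78$ and $w^2\le0.68+0.225e$. By \eqref{eq:min},
\[
-\min(0.632,\sqrt f-0.95)\le d\le\min(0.74,\sqrt f-1.02).
\]
Hence $\delta=|d|/\sqrt e$ and $\nu=w^2/e$ satisfy
\begin{equation}\label{eq:A1}
\delta\le0.53,\qquad\nu\le1.1,\qquad\delta(1+\nu)<1 .
\end{equation}
For the last inequality, use $\nu\le0.85$ if $e\ge1.1$, and $\delta\le0.46$ if $e\le1.1$.

Write $vb_v=2\gamma_1b$ and $v^2b_{vv}=2\gamma_2b$. Then $1\le\gamma_1\le1.008$, $\gamma_2\ge\gamma_1$ and $2\gamma_1-\gamma_2\ge1-\rho b$. Also
\[
-vU_v=\gamma_1bV_b,\qquad\theta=(\gamma_2-\gamma_1)bV_b+2\gamma_1^2b^2V_{bb}.
\]
Using $V\le f$, $|w|\sqrt V\le f/2$ and $|nv|\le4.09b^{3/2}$, we obtain
\begin{gather*}
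V\le-vU_v\le1.072V,\qquad|t|\le0.243V,\qquad|t_1-t|\le0.015V,\qquad\theta\ge-0.13V,\\
-vU_v-\theta-(nv)^2\ge0.975V-(1.5+9a)b^2+11b^3\ge0.765V .
\end{gather*}
With $V=e-q^2$ and \eqref{eq:A1}, these give
\begin{equation}\label{eq:A2}
0.47e\le W\le1.55e,\qquad E\ge W+0.75e-d^2 .
\end{equation}

At $J=0$ we have $2\mathcal H=P^2+d^2-f<0$. On the other hand, $\mathcal H>0$ at $b=0.32$ and for large $|p|$. Since $W>0$ at every zero, each ray $\vartheta=\text{const}$ contains exactly one zero with $b\le0.32$. This gives the graph, and $\vartheta'>0$.

\medskip\noindent\emph{The sign of $J_{PP}$.}
Write $dq=\delta\zeta e$ and $V=(1-\zeta^2)e$, with $|\zeta|\le1$. It suffices to show that
\[
(1+\delta\zeta)^2+\nu\big(\delta\zeta+\delta^2-0.39(1-\zeta^2)\big)>0 .
\]
For $\delta\ge0.37$, this convex function of $\zeta$ is smallest at $\zeta=-1$. Its value there is $(1-\delta)(1-\delta-\nu\delta)$, which is positive by \eqref{eq:A1}. For $\delta\le0.37$ it suffices to take $\nu=1.1$, and then its minimum exceeds $0.13$.

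\medskip\noindent\emph{The sign of $J_{uu}$.}
We show that $A>0$ and $Z^2<AE$. Write
\[
Z=Z_0+Z_1-\frac{m_a}{2M}W,\qquad Z_0=\tfrac12Mf_a-md,\qquad Z_1=\tfrac12M(2\gamma_1bV_{ab}-V_a).
\]
Here $0\le Z_1\le0.87V$. The function $Z_0$ increases with $a$, and equals approximately $-2.039$, $0.476$ and $4.935$ at $a=0.53$, at $d=0$ and at $a=1.28$. The factor $m_a/(2M)$ decreases, and lies in $[0.763,1.3]$. For fixed $a$, the polynomial $A$ is smallest at $b=0.32$. There it equals approximately $10.04$, $15.07$, $16.91$ and $23.1$ at $a=0.53$, $0.9$, $1$ and $1.28$.

If $d\le0$, then $A\ge10$ and $0.366\le W\le3.9$. By \eqref{eq:A1} and \eqref{eq:A2},
\[
-2.04-1.3W\le Z\le0.5+0.52e,\qquad E\ge\max(0.93e,\ W+0.365,\ 1.48W-0.4).
\]
We have $(0.5+0.52e)^2<9.3e$. The inequality $(2.04+1.3W)^2<10E$ follows by convexity from the cases $W=0.366$, $1.6$ and $3.9$.

If $d\ge0$, then $A\ge15+10d$, and
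\[
-W\le Z\le0.5+6d+0.52e,\qquad E\ge\max(W,\ 1.22e-d^2).
\]
We have $W^2<15W$. It remains to check that
\[
(0.5+6d+0.52e)^2<(15+10d)(1.22e-d^2)\qquad\text{for }0\le d\le0.74 .
\]
By convexity in $e$, it suffices to take $e=3.101$ and $e=\max(0.78,\,3.56d^2)$. The tightest case is $e=0.78$, $d\approx0.468$, where the two sides are about $13.8$ and $14.4$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BW} K. Burns and H. Weiss, A geometric criterion for positive topological entropy, Comm. Math. Phys. 172 (1995), 95--118.

\bibitem{Cap} M. J. Capi\'nski, Lyapunov orbits at $L_2$ and transversal intersections of invariant manifolds in the Jupiter--Sun planar restricted circular three body problem, arXiv:1109.1439.

\bibitem{CW} M. J. Capi\'nski and N. Wodka, Computer assisted proof of drift orbits along normally hyperbolic manifolds II: application to the restricted three body problem, arXiv:2105.07204.

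\bibitem{CR} R. C. Churchill and D. L. Rod, Pathology in dynamical systems III: analytic Hamiltonians, J. Differential Equations 37 (1980), 23--38.

\bibitem{Con1} C. Conley, Low energy transit orbits in the restricted three-body problem, SIAM J. Appl. Math. 16 (1968), 732--746.

\bibitem{Con2} C. Conley, Twist mappings, linking, analyticity, and periodic solutions which pass close to an unstable periodic solution, in: Topological Dynamics, Benjamin, New York, 1968.

\bibitem{KLMR} W. S. Koon, M. W. Lo, J. E. Marsden and S. D. Ross, Heteroclinic connections between periodic orbits and resonance transitions in celestial mechanics, Chaos 10 (2000), 427--469.

\bibitem{Lew} J. Lewowicz, Lyapunov functions and topological stability, J. Differential Equations 38 (1980), 192--209.

\bibitem{LS} L. Liu and P. A. S. Salom\~ao, The dynamics through the first two Lagrange necks in the small-mass restricted three-body problem, arXiv:2611.09034.

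\bibitem{LMS} J. Llibre, R. Mart\'inez and C. Sim\'o, Transversality of the invariant manifolds associated to the Lyapunov family of periodic orbits near $L_2$ in the restricted three-body problem, J. Differential Equations 58 (1985), 104--156.

\bibitem{Moe} R. Moeckel, A variational proof of existence of transit orbits in the restricted three-body problem, Dyn. Syst. 20 (2005), 45--58.

\bibitem{Mos} J. Moser, The analytic invariants of an area-preserving mapping near a hyperbolic fixed point, Comm. Pure Appl. Math. 9 (1956), 673--692.

\bibitem{Sz} V. Szebehely, Theory of Orbits, Academic Press, New York, 1967, Chapter 3.

\bibitem{WZ} D. Wilczak and P. Zgliczy\'nski, Heteroclinic connections between periodic orbits in planar restricted circular three-body problem: a computer assisted proof, Comm. Math. Phys. 234 (2003), 37--75.

\end{thebibliography}

\end{document}
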